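\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\HB}{\overline{\mathrm{HB}}}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}

\title{Sampling sequences in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the real and complex sampling sequences for the Paley--Wiener space $\PW^p$ for every $1<p<\infty$. The case of $p=2$ and real points is the description of Fourier frames by Ortega-Cerd\`a and Seip. A separated sequence is sampling exactly when its generating function, divided by some Hermite--Biehler function, gives a Muckenhoupt weight. Multiplying instead of dividing describes the interpolating sequences. The main step is a factorization of the symbol of any Toeplitz operator that is bounded below on $H^p$. We deduce that sampling always comes with a bounded linear reconstruction, and that Landau's inequality holds for all $p$. Finally, we decide the sampling problem for a family of perturbations of the integers, and thereby answer a question of Ortega-Cerd\`a and Seip.
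\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$ and $1/p+1/q=1$. The Paley--Wiener space $\PW^p$ consists of the entire functions of exponential type at most $\pi$ that lie in $L^p(\R)$. A sequence $\Lambda\subset\C$ is \emph{sampling} for $\PW^p$ if there are positive constants $c$ and $C$ such that
$$
c\|f\|_p^p\le\sum_{\lambda\in\Lambda}|f(\lambda)|^p(1+|\Im\lambda|)e^{-p\pi|\Im\lambda|}\le C\|f\|_p^p,\qquad f\in\PW^p .
$$
For $p=2$ and real $\Lambda$, this says that $\{e^{i\lambda x}\}$ is a Fourier frame in the sense of Duffin and Schaeffer \cite{DS52}. Our aim is to find out, for every $p$, which sequences are sampling.

Let $\ell^p_\Lambda$ be the sequence space normed by the $p$th root of the sum above, and put $R_\Lambda f=f|_\Lambda$. We call $\Lambda$ \emph{interpolating} if $R_\Lambda$ maps $\PW^p$ onto $\ell^p_\Lambda$, and \emph{complete interpolating} if it does so bijectively. We work throughout with \emph{separated} sequences, meaning that
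\begin{equation}\label{sep}
\sup_{\lambda\in\Lambda}\ \sum_{\mu\in\Lambda\setminus\{\lambda\}}\frac{(1+|\Im\lambda|)(1+|\Im\mu|)}{|\lambda-\mu|^2}<\infty .
\end{equation}
This is Carleson's condition in the form used in \cite{LS97}, and it makes $R_\Lambda$ bounded. For real sequences it just says that $\inf|\lambda-\mu|>0$.

For real sequences, the corresponding problems with $p=\infty$ and $0<p\le1$ are settled by a strict density inequality, due to Beurling \cite{Be89} and Flornes \cite{Fl98}. For $1<p<\infty$ there are sampling sequences of critical density, and density alone cannot give the answer. The case $p=2$ was solved in \cite{OS02}. Write $f^*(z)=\overline{f(\bar z)}$, and let $\HB$ be the Hermite--Biehler class of entire functions $F$ that have no zeros in the upper half-plane $\C^+$ and satisfy $|F^*|\le|F|$ there.

\begin{known}[Ortega-Cerd\`a, Seip]\label{A}
A separated real sequence is sampling for $\PW^2$ if and only if it is the zero sequence of $EF+E^*F^*$ for some $E,F\in\HB$ such that the de Branges space $H(E)$ equals $\PW^2$, with equivalent norms.
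\end{known}

The proof renorms $\PW^2$ by the samples and applies de Branges' structure theory, so it is confined to Hilbert space. To our knowledge, no description has been available for any other $p$ in $(1,\infty)$. Theorem~\ref{main} gives one for all these $p$, with no restriction on the imaginary parts of the points. Three lines of earlier work meet in it.

\medskip\noindent
1) \emph{Complete interpolating sequences.} These were described for $p=2$ by Pavlov, Nikol'ski\u\i{} and Minkin \cite{Pa79,HNP81,Mi92}, and for all $p$ in \cite{LS97}. For real sequences the result reads as follows.

\begin{known}[Lyubarskii, Seip]\label{B}
A separated sequence $\Lambda\subset\R\setminus\{0\}$ is complete interpolating for $\PW^p$ if and only if $S(z)=\lim_{R\to\infty}\prod_{|\lambda|<R}(1-z/\lambda)$ exists and has exponential type $\pi$, and $(|S(x)|/\operatorname{dist}(x,\Lambda))^p$ is a Muckenhoupt $A_p$ weight.
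\end{known}

Our condition joins the two theorems. A sequence is sampling if and only if its generating function meets the condition of Theorem~\ref{B} \emph{after division by some $F\in\HB$}. As in Theorem~\ref{A}, the function $F$ carries the surplus of the sequence.

\medskip\noindent
2) \emph{Toeplitz operators.} Since \cite{HNP81}, such problems have been translated into questions about a Toeplitz operator $T_\phi$ with unimodular symbol. Invertibility of $T_\phi$ on $H^p$ is characterized by an $A_p$ condition \cite{Ro77}; see also the survey \cite{HM15}. Sampling corresponds to the weaker property that $T_\phi$ is bounded below, typically with infinite cokernel. On $H^2$ this means that $\operatorname{dist}(\phi,H^\infty)<1$, by Nehari's theorem, and one can then split off an inner factor and be left with an invertible operator. See \cite{DG02,HSS04} for operators of infinite index. Theorem~\ref{toep} shows that the splitting is possible on every $H^p$. Its case $p=2$ is classical, and the new content lies in $p\ne2$.

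\medskip\noindent
3) \emph{Change of density and fixed points.} The method of Maurey and Rubio de Francia \cite{Ma74,GR85} turns an $L^p$ inequality into a family of weighted $L^2$ inequalities. Cotlar and Sadosky \cite{CS83} used this to obtain $L^p$ versions of the Helson--Szeg\H o theorem. In our problem each weight produces its own inner factor, and the difficulty is to find one factor that works in $L^p$. We find it by Brouwer's theorem. The idea of using a fixed point theorem to make a weight fit the function it produces appears in Rutsky's work on the corona problem and on regularity of lattices \cite{Ru13,Ru15}.

\medskip
Section 2 collects the results we quote. The main theorem is stated in Section 3 and reduced there to the factorization theorem, which is proved in Section 4. Section 5 gives two consequences. In Section 6 we use the criterion in both directions on a concrete family. This yields a sequence that is sampling for every $p\neq2$ but not for $p=2$, and shows that Theorem 2(i) of \cite{OS02} fails without its monotonicity assumption.

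\section{Preliminaries on Hardy spaces and weights}

We write $f\lesssim g$ if $f\le Cg$ for some constant $C$, and $f\simeq g$ if also $g\lesssim f$. The Hardy spaces $H^p$ and the Smirnov class $N^+$ refer to $\C^+$ unless another half-plane is named. The Riesz projections are $P_+$ and $P_-$, and $T_\phi f=P_+(\phi f)$. The conjugate function $\tilde u$ is normalized so that its Poisson integral vanishes at $i$.

The mean of $u$ over an interval $J$ is $\langle u\rangle_J$, and $Mu$ is the Hardy--Littlewood maximal function. A weight $w$ is in $A_p$ if its $A_p$ constant $\sup_J\langle w\rangle_J\langle w^{1-q}\rangle_J^{p-1}$ is finite. For the next three theorems, see \cite{Ga81,GR85,SS61}.

\begin{known}[Nehari]\label{C}
If $\phi\in L^\infty$, there is an $\eta\in H^\infty$ such that $\|\phi-\eta\|_\infty$ equals the norm of $f\mapsto P_-(\phi f)$ on $H^2$.
\end{known}

\begin{known}[Muckenhoupt; Hunt, Muckenhoupt, Wheeden]\label{D}
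If $w\in A_p$, then $M$ and $P_+$ are bounded on $L^p(w)$, with bounds depending only on $p$ and the $A_p$ constant.
\end{known}

\begin{known}[Carleson; Shapiro, Shields]\label{E}
Let $z_j\in\C^+$ satisfy
$$\sup_j\sum_{l\ne j}\frac{\Im z_j\Im z_l}{|z_j-z_l|^2}<\infty.$$
Then $f\mapsto((\Im z_j)^{1/p}f(z_j))_j$ is bounded from $H^p$ to $\ell^p$ and has a bounded linear right inverse.
\end{known}

We also need the minimax theorem \cite{Fa53} in the following form.

\begin{known}[Fan]\label{F}
Let $\mathcal K$ be a compact convex set in a locally convex space, and let $\mathcal L$ be a convex set of continuous real affine functions on $\mathcal K$. If each member of $\mathcal L$ is nonpositive somewhere on $\mathcal K$, then all are nonpositive at a common point.
\end{known}

Let $\M_p$ be the class of outer functions $h$ in $\C^+$ with $|h|^p\in A_p$. If $h\in\M_p$, then $1/h\in\M_q$, $h/(z+i)\in H^p$, and $\log|h|\in\mathrm{BMO}$. Moreover, there is a $\delta>0$ such that
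\begin{equation}\label{growth}
(Y/y)^{\delta-1/p}\lesssim\frac{|h(x+iY)|}{|h(x+iy)|}\lesssim(Y/y)^{1/q-\delta},\qquad x\in\R,\quad 0<y<Y .
\end{equation}
Indeed, put $w=|h|^p$ and $J_y=[x-y,x+y]$. Since $\log w\in\mathrm{BMO}$ and $w\in A_p$, we have $|h(x+iy)|^p\simeq\exp\langle\log w\rangle_{J_y}\simeq\langle w\rangle_{J_y}$. The reverse doubling inequality $\int_{J_y}w\lesssim(y/Y)^{p\delta}\int_{J_Y}w$ then gives the left half of \eqref{growth}. The right half is the left half for $1/h$.

\section{Main theorem}

Let $\Lambda$ be separated, and put $\zeta_\lambda=\Re\lambda-i(1+|\Im\lambda|)$. Apply Theorem~\ref{E}, with exponent $2$, to the function $1/(z-x+i)$ and the points $\bar\zeta_\lambda$, treating $\Im\lambda\ge0$ and $\Im\lambda<0$ separately. This gives
\begin{equation}\label{carl}
\sup_{x\in\R}\sum_{\lambda}\frac{|\Im\zeta_\lambda|}{|x-\zeta_\lambda|^2}<\infty .
\end{equation}
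Hence the \emph{generating function}
$$
G(z)=\prod_{\lambda\in\Lambda}\Bigl(1-\frac z{\zeta_\lambda}\Bigr)e^{z\Re(1/\zeta_\lambda)}
$$
is entire, and $G^*/G$ is the Blaschke product with zeros $\bar\zeta_\lambda$. For real $\Lambda$, $G(z)$ is the canonical product of $\Lambda$ evaluated at $z+i$, up to a factor $Ce^{cz}$ with $c$ real.

\begin{theorem}\label{main}
Let $1<p<\infty$, and let $\Lambda\subset\C$ be separated.
\begin{itemize}
\item[(i)] $\Lambda$ is sampling for $\PW^p$ if and only if there is an $F\in\HB$ such that $h=e^{i\pi z}G/F$ is outer in $\C^+$ and $|h|^p\in A_p$.
\item[(ii)] $\Lambda$ is interpolating for $\PW^p$ if and only if there is an $F\in\HB$ such that $h=e^{i\pi z}GF$ is outer in $\C^+$ and $|h|^p\in A_p$.
\end{itemize}
\end{theorem}

We derive this from the following result, which holds for arbitrary measurable symbols.

\begin{theorem}\label{toep}
Let $1<p<\infty$, and let $|\phi|=1$ a.e.\ on $\R$. The following are equivalent:
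\begin{itemize}
\item[(a)] $T_\phi$ is bounded below on $H^p$;
\item[(b)] $T_\phi$ has a bounded left inverse on $H^p$;
\item[(c)] $\phi=I\bar h/h$ with $I$ inner and $h\in\M_p$.
\end{itemize}
Moreover, $T_\phi$ maps $H^p$ onto $H^p$ if and only if $\phi=\bar I\,\bar h/h$ with $I$ inner and $h\in\M_p$.
\end{theorem}

To pass from one theorem to the other, call two operators \emph{linked} if, after identity operators are added as direct summands, they differ only by composition with isomorphisms. This is an equivalence relation. It preserves each of the properties of being bounded below, left invertible, and surjective.

\begin{lemma}\label{link}
Let $\alpha:Z\to Z_1$ and $\beta:Z\to Z_2$ be bounded operators between Banach spaces. If $\alpha$ has a bounded linear right inverse, then $(\alpha,\beta):Z\to Z_1\oplus Z_2$ is linked to $\beta|_{\ker\alpha}$.
\end{lemma}

\begin{proof}
If $\sigma$ is the right inverse, then $Z=\sigma(Z_1)\oplus\ker\alpha$, and $(\alpha,\beta)$ sends $\sigma z_1+z_0$ to $(z_1,\beta\sigma z_1+\beta z_0)$. Compose with the isomorphism $(z_1,z_2)\mapsto(z_1,z_2-\beta\sigma z_1)$.
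\end{proof}

The next statement is a version of the reduction in \cite{HNP81}. Its first step uses a shift of points that also occurs in \cite{LS97}.

\begin{proposition}
The operator $R_\Lambda:\PW^p\to\ell^p_\Lambda$ is linked to $T_\phi$ on $H^p$, where $\phi=e^{-2\pi ix}G^*/G$.
\end{proposition}

\begin{proof}
\emph{Step 1: clearing the real axis.} Choose $0<\eps\le1/4$ so that distinct points of $\Lambda$ are at least $4\eps$ apart. Let $\Lambda_0=\{\lambda\in\Lambda:|\Im\lambda|<\eps\}$. Put $\lambda'=\lambda+2\eps i$ for $\lambda\in\Lambda_0$, and $\lambda'=\lambda$ otherwise. The new sequence $\Lambda'$ is separated, and $|\Im\lambda'|\ge\eps$. The open discs of radius $\eps$ about the points of $\Lambda\cup\Lambda_0'$ are disjoint.

Let $\Omega$ be the plane with the discs of radius $\eps/2$ about $\Lambda_0\cup\Lambda_0'$ removed, and set
$$
Q(z)=\prod_{\lambda\in\Lambda_0}\frac{(z-\lambda')(i-\lambda)}{(z-\lambda)(i-\lambda')} .
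$$
On $\Omega$ we have
$$\Bigl|\log\Bigl|\frac{z-\lambda'}{z-\lambda}\Bigr|\Bigr|\lesssim\frac{1+|\Im z|}{1+|z-\lambda|^2},$$
and the sum of these bounds over $\Lambda_0$ is bounded. Thus $|Q|\simeq1$ on $\Omega$. By the maximum principle, the residues of $Q$ on $\Lambda_0$ and its derivatives on $\Lambda_0'$ also have modulus $\simeq1$.

For $\Gamma=\Lambda_0$ or $\Lambda_0'$, let $Z(\Gamma)$ be the space of meromorphic functions $g$, with at most simple poles on $\Gamma$ and no others, for which the norm
$$
\|e^{i\pi z}g\|_{H^p(\Im z>1)}+\|e^{-i\pi z}g\|_{H^p(\Im z<-1)}+\|g\|_{L^p(\Omega\cap\{|\Im z|<3\})}
$$
is finite. The residue map $Z(\Gamma)\to\ell^p$ is bounded, by Cauchy's formula on the annuli $\eps/2<|z-\gamma|<\eps$. Its kernel is $\PW^p$, with an equivalent norm. It has the right inverse $(c_\gamma)\mapsto\sum c_\gamma/(z-\gamma)$, which is bounded by M. Riesz's theorem. The evaluation maps $Z(\Lambda_0')\to\ell^p_\Lambda$ and $Z(\Lambda_0)\to\ell^p_{\Lambda'}$ are bounded too: use Cauchy's formula at points with $|\Im z|<2$ and Theorem~\ref{E} at the others.

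By Lemma~\ref{link}, $R_\Lambda$ is linked to the map on $Z(\Lambda_0')$ that records residues on $\Lambda_0'$ and values on $\Lambda$. Likewise, $R_{\Lambda'}$ is linked to the map on $Z(\Lambda_0)$ that records residues on $\Lambda_0$ and values on $\Lambda'$. Multiplication by $Q$ is an isomorphism of $Z(\Lambda_0')$ onto $Z(\Lambda_0)$. It turns the first list of data into the second, up to factors of modulus $\simeq1$. Hence $R_\Lambda$ is linked to $R_{\Lambda'}$.

\emph{Step 2: passing to a Toeplitz operator.} Let $\Lambda'_\pm=\Lambda'\cap\C^\pm$. On the space $Z=e^{-i\pi z}H^p(\C^+)\oplus e^{i\pi z}H^p(\C^-)$ define
$$
\alpha(a,b)=a-b\in L^p(\R),\qquad \beta(a,b)=(a|_{\Lambda'_+},b|_{\Lambda'_-})\in\ell^p_{\Lambda'} .
$$
Both maps have bounded linear right inverses: $u\mapsto(P_+u,-P_-u)$ for $\alpha$, and the one from Theorem~\ref{E} for $\beta$. So $\beta|_{\ker\alpha}$ is linked to $\alpha|_{\ker\beta}$.

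Now $\ker\alpha=\{(f,f):f\in\PW^p\}$, so $\beta|_{\ker\alpha}$ is $R_{\Lambda'}$. Let $B_+$ and $B_-$ be the Blaschke products in $\C^+$ with zeros $\Lambda'_+$ and $\overline{\Lambda'_-}$. Then $\ker\beta$ consists of the pairs $(e^{-i\pi x}B_+f,-e^{i\pi x}\overline{B_-g})$ with $f,g\in H^p$. The map $\alpha$ sends such a pair to
$$e^{i\pi x}\overline{B_-}\,(\phi_1f+\bar g),\qquad \phi_1=e^{-2\pi ix}B_+B_-.$$
Finally, apply Lemma~\ref{link} to the components $P_-(\phi_1f)+\bar g$ and $P_+(\phi_1f)$. It shows that $(f,\bar g)\mapsto\phi_1f+\bar g$ is linked to $T_{\phi_1}$.

\emph{Step 3: comparing symbols.} Put $\zeta'_\lambda=\Re\lambda-i|\Im\lambda'|$ and $W(z)=\prod(1-z/\zeta'_\lambda)/(1-z/\zeta_\lambda)$. The points $\zeta'_\lambda$ and $\zeta_\lambda$ differ by a vertical shift of length at most $1$. So for $\Im z\ge0$,
$$
\Bigl|\log\Bigl|\frac{z-\zeta'_\lambda}{z-\zeta_\lambda}\Bigr|\Bigr|\lesssim\frac{\Im(z-\zeta_\lambda)}{|z-\zeta_\lambda|^2}.
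$$
The sum of the right-hand sides is the Poisson integral of the bounded sum in \eqref{carl}. Thus $W^{\pm1}\in H^\infty$. Since $\phi_1=c\phi\overline W/W$ with $|c|=1$, we get $T_{\phi_1}=cT_{\overline W}T_\phi T_{1/W}$, and the two outer factors in this product are invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the Proposition and Theorem~\ref{toep}, $\Lambda$ is sampling if and only if
\begin{equation}\label{fact}
e^{-2\pi ix}G^*/G=I\bar h/h\quad\text{with $I$ inner and $h\in\M_p$.}
\end{equation}
If $F$ is as in (i), then \eqref{fact} holds with $I=F^*/F$.

Conversely, given \eqref{fact}, define $F=e^{i\pi z}G/h$ in $\C^+$. This function has no zeros, and $F=\overline{IF}$ a.e.\ on $\R$. Both $1/h$ and $I/h$ lie in $(z+i)H^q$, so $F$ and $IF$ attain their boundary values in $L^1_{\rm loc}$. By Morera's theorem, $(IF)^*$ continues $F$ to an entire function. We have $F^*=IF$ in $\C^+$, and so $F\in\HB$.

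Similarly, $\Lambda$ is interpolating if and only if \eqref{fact} holds with $\bar I$ in place of $I$. The same argument applies to $F=e^{-i\pi z}h/G$.
\end{proof}

For $p=2$ and real $\Lambda$, Theorems \ref{A} and \ref{main}(i) describe the same sequences, though not necessarily with the same $F$. Both criteria involve an auxiliary function, and we have not removed it. Nor do we know whether Theorem~\ref{A} holds word for word when $H(E)$ is replaced by its $L^p$ analogue.

\section{Factorization of Toeplitz symbols}

We now prove Theorem~\ref{toep}. Its last assertion follows from the equivalence of (a) and (c), applied to the adjoint $T_{\bar\phi}$ on $H^q$, because $h\in\M_p$ exactly when $1/h\in\M_q$. Clearly (b) implies (a).

Assume (c). For $f\in H^p$, write $T_\phi f=\phi f+\bar g$ with $g\in H^p$. Then
$$(T_\phi f)/\bar h=If/h+\overline{g/h}.$$
The functions $If/h$ and $g/h$ lie in $(z+i)H^1$, so the Cauchy integral of the right-hand side in $\C^+$ is $If/h$. By Theorem~\ref{D}, the map $u\mapsto P_+\bigl(\bar I\,hP_+(u/\bar h)\bigr)$ is therefore a bounded left inverse of $T_\phi$. This proves (b).

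It remains to show that (a) implies (c). By (a), there is a constant $C_0\ge1$ such that
\begin{equation}\label{angle}
\|f\|_p\le C_0\|\phi f+\bar g\|_p,\qquad f,g\in H^p .
\end{equation}
In the rest of this section, $C$ denotes constants depending only on $p$ and $C_0$. We put
$$
s=1-\frac2p,\qquad r=\min(p,q),\qquad \rho_*(x)=\frac1{\pi(1+x^2)},\qquad d\mu=\frac{dx}{(1+x^2)^2}.
$$
The first lemma is the change of density.

\begin{lemma}\label{density}
Let $\kappa=(1-1/(8C_0^2))^{1/2}$. If $\rho_0\ge\rho_*$ and $\int\rho_0\,dx\le6$, then there are $\rho\ge\rho_0$ and $H\in N^+$ such that
\begin{equation}\label{pair}
\int\rho\,dx\le8\qquad\text{and}\qquad|\phi V-H|\le\kappa V\ \text{ a.e.,}\quad\text{where }V=\rho^s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal D=(z+i)^{-2}H^\infty$. We first find $\rho\ge\rho_0$ with $\int\rho\le8$ such that
\begin{equation}\label{weighted}
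\int|f|^2V\,dx\le8C_0^2\int|\phi f+\bar g|^2V\,dx,\qquad f,g\in\mathcal D .
\end{equation}
For $p=2$ take $\rho=\rho_0$. For $p\neq2$, consider
$$\mathcal K=\Bigl\{\rho^s:\ \rho\ge\rho_0,\ \int\rho\le8\Bigr\}.$$
This set is convex, since $t\mapsto t^{1/s}$ is monotone and convex on $(0,\infty)$. If $p>2$, it is bounded in $L^{1/s}(\mu)$. If $p<2$, its members are at most $1/\rho_*$, so it is bounded in $L^{5/4}(\mu)$. In either space it is closed by Fatou's lemma, and hence weakly compact.

For a finite family $f_j,g_j\in\mathcal D$, put
$$X=\Bigl(\sum|f_j|^2\Bigr)^{1/2},\qquad Y=\Bigl(\sum|\phi f_j+\bar g_j|^2\Bigr)^{1/2}.$$
The functionals $V\mapsto\int(X^2-8C_0^2Y^2)V\,dx$ are weakly continuous and form a convex set. By Theorem~\ref{F}, it suffices to make each of them nonpositive at some point of $\mathcal K$.

Apply \eqref{angle} to $\sum\xi_jf_j$ and $\sum\bar\xi_jg_j$, with independent standard complex Gaussians $\xi_j$, and average the $p$th powers. This gives $\|X\|_p\le C_0\|Y\|_p$. We may assume $X\neq0$. Take
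$$
\rho=\rho_0+(X/\|X\|_p)^p+(Y/\|Y\|_p)^p .
$$
Let $Z$ be either of the two normalized functions. Then $Z^p\le\rho$ and $\int Z^p=1$. Together with H\"older's inequality, this shows that
$$\int Z^2\rho^s=\int(Z^p/\rho)^{2/p}\rho$$
lies between $1$ and $8^s$. Since $|s|<1$, we get $\int X^2\rho^s\le8C_0^2\int Y^2\rho^s$. Thus \eqref{weighted} holds for some $V\in\mathcal K$.

The function $\log V$ is Poisson integrable, because $\rho\ge\rho_*$ and $\rho\in L^1$. Let $O$ be outer with $|O|^2=V$. Then $O/(z+i)^2$ is an outer function in $H^2$, so $O\mathcal D$ is dense in $H^2$ by Beurling's theorem. With $\phi_0=\phi\overline O/O$, inequality \eqref{weighted} becomes
$$\|f\|_2^2\le8C_0^2\|\phi_0f+\bar g\|_2^2,\qquad f,g\in H^2.$$
Taking $\bar g=-P_-(\phi_0f)$, we find $\|P_-(\phi_0f)\|_2\le\kappa\|f\|_2$. Theorem~\ref{C} provides $\eta\in H^\infty$ with $|\phi_0-\eta|\le\kappa$, and we set $H=\eta O^2$.
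\end{proof}

Next, the Helson--Szeg\H o argument turns a pair $(V,H)$ into a factorization of $\phi$.

\begin{lemma}\label{HS}
Suppose that $\rho\ge\rho_*$ and $H\in N^+$ satisfy \eqref{pair}. Let $\vartheta$ be the principal argument of $\phi/H$, and let $k$ be outer with $|k|^2=|H|e^{-\tilde\vartheta}$. Then $\phi\bar k/k$ is inner, the weight $U=V/|k|^2$ has $A_2$ constant at most $C$, and
\begin{equation}\label{apriori}
\int(|k|^r+|k|^{-r})\,d\mu\le C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pair}, $(1-\kappa)V\le|H|\le2V$ and $|\vartheta|\le\gamma=\arcsin\kappa<\pi/2$. The function $S=\exp(i\vartheta-\tilde\vartheta)$ extends analytically to $\C^+$, with $|\arg S|\le\gamma$ and $|S(i)|=1$. In particular it is outer. So $HS=Ik^2$ with $I$ inner. On $\R$ we have $HS=\phi|HS|=\phi k\bar k$, whence $I=\phi\bar k/k$.

We have $|S^{\pm1}|\le\Re S^{\pm1}/\cos\gamma$. Hence the Poisson integral of $|S|^{\pm1}$ at $z$ is at most $|S(z)|^{\pm1}/\cos\gamma$. As $U\simeq1/|S|$, the product of the Poisson integrals of $U$ and $1/U$ is bounded, which gives the $A_2$ bound. Taking $z=i$ gives $\int(U+1/U)\rho_*\,dx\le C$.

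If $p\ge2$, then $r=q$ and $V\ge\rho_*$, so
$$
|k|^q=\rho^{1-q/2}U^{-q/2}\le\rho+1/U,\qquad|k|^{-q}\le1+U/V\le1+U/\rho_* .
$$
If $p<2$, then $r=p$ and $V\le1/\rho_*$, so
$$
|k|^{-p}=\rho^{1-p/2}U^{p/2}\le\rho+U,\qquad|k|^p\le1+V/U\le1+1/(\rho_*U).
$$
In both cases \eqref{apriori} follows.
\end{proof}

If $p=2$, then $U=|k|^{-2}$, and (c) holds with $h=1/k$. From now on let $p\ne2$. We must choose $\rho$ so that $|k|^{-p}\in A_p$, although $k$ itself depends on $\rho$.

By a \emph{test} we mean a triple $\tau=(J,u,v)$, where $J$ is a bounded interval and $u,v$ are nonnegative step functions supported in $J$, with $\|u\|_p=\|v\|_q=1$. Put
$$
[k,\tau]=\frac1{|J|}\int|k|u\,dx\int|k|^{-1}v\,dx .
$$
The supremum of $[k,\tau]$ over $u$ and $v$ is $\|k\|_{L^q(J)}\|1/k\|_{L^p(J)}/|J|$. So the required $A_p$ condition says that $[k,\tau]$ is bounded over all tests.

\begin{lemma}\label{fixed}
For any tests $\tau_j=(J_j,u_j,v_j)$, $1\le j\le n$, there is an outer function $k$ such that $\phi\bar k/k$ is inner, \eqref{apriori} holds, and $[k,\tau_j]\le C$ for all $j$. The constants do not depend on the tests or on $n$.
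\end{lemma}

\begin{proof}
Let $\Delta$ be the simplex of probability vectors $\theta=(\theta_1,\dots,\theta_n)$, and put
$$
\rho_\theta=\rho_*+\sum_j\theta_j(u_j^p+v_j^q),\qquad\text{so that}\quad\int\rho_\theta\,dx=3 .
$$

\emph{A continuous choice.} The functions $u_j$ and $v_j$ are bounded and compactly supported. So each $\theta'\in\Delta$ has a neighbourhood on which $\rho_\theta\le2\rho_{\theta'}$. Cover $\Delta$ by finitely many of these, with centres $\theta^l$, and take a subordinate continuous partition of unity $(\chi_l)$. Apply Lemma~\ref{density} to $\rho_0=2\rho_{\theta^l}$ to obtain $(V_l,H_l)$, and define
$$
V=\sum_l\chi_l(\theta)V_l,\qquad H=\sum_l\chi_l(\theta)H_l,\qquad\rho=V^{1/s}.
$$
Since $t^{1/s}$ is monotone and convex, we have $\rho\ge\rho_\theta$ and $\int\rho\le8$. The triangle inequality gives $|\phi V-H|\le\kappa V$. Let $k=k_\theta$ and $U$ be as in Lemma~\ref{HS}.

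At almost every point of $\R$, both $H$ and $\vartheta$ are continuous functions of $\theta$. As $\vartheta$ is bounded, $\vartheta$ and hence $\tilde\vartheta$ depend continuously on $\theta$ in $L^2(\rho_*dx)$. So $|k_\theta|^{\pm1}$ depend continuously on $\theta$ in $\mu$-measure. By \eqref{apriori} and $r>1$, they do so in $L^1(\mu)$ as well. Thus the functions $b_j(\theta)=[k_\theta,\tau_j]$ are continuous on $\Delta$.

\emph{An estimate on average.} We claim that
\begin{equation}\label{average}
\sum_j\theta_jb_j(\theta)\le C_1,\qquad\theta\in\Delta,
\end{equation}
where $C_1$ depends only on $p$ and $C_0$. Put $X=|k|\rho^{1/p}$ and $Y=|k|^{-1}\rho^{1/q}$. Since $U=\rho^s/|k|^2$, we have
$$X^2U=Y^2/U=\rho.$$
Put also $\xi_j=\theta_ju_j^p/\rho$ and $\eta_j=\theta_jv_j^q/\rho$, so that $\sum\xi_j\le1$ and $\sum\eta_j\le1$. With all means taken over $J_j$, H\"older's inequality gives
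\begin{align*}
\theta_jb_j(\theta)&=|J_j|\,\langle X\xi_j^{1/p}\rangle\langle Y\eta_j^{1/q}\rangle\\
&\le|J_j|\,\bigl(\langle X\xi_j\rangle\langle Y\rangle\bigr)^{1/p}\bigl(\langle Y\eta_j\rangle\langle X\rangle\bigr)^{1/q}\\
&\le\int\xi_jX\,MY\,dx+\int\eta_jY\,MX\,dx .
\end{align*}
Sum over $j$, and apply the Cauchy--Schwarz inequality and Theorem~\ref{D} for the $A_2$ weights $U$ and $1/U$. We obtain
$$
\sum_j\theta_jb_j(\theta)\le\int(X\,MY+Y\,MX)\,dx\le C\|X\|_{L^2(U)}\|Y\|_{L^2(1/U)}\le8C ,
$$
which is \eqref{average}.

\emph{The fixed point.} We use the map from Nash's proof of the existence of equilibria \cite{Na51}. Put $e_j=\max(b_j-C_1,0)$ and $e=\sum e_j$. By Brouwer's theorem, the map
$$\theta\mapsto\Bigl(\frac{\theta_j+e_j(\theta)}{1+e(\theta)}\Bigr)_j$$
has a fixed point in $\Delta$. At that point $\theta_je=e_j$ for every $j$. If $e>0$, then $b_j>C_1$ whenever $\theta_j>0$, contradicting \eqref{average}. So $e=0$, and $k_\theta$ has the required properties.
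\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{toep}]
Enumerate the tests in which $J$ has rational endpoints and $u,v$ are normalized multiples of step functions with rational values and breakpoints. Let $k_n$ be given by Lemma~\ref{fixed} for the first $n$ of them, and write $\phi\bar k_n=I_nk_n$ with $I_n$ inner.

By \eqref{apriori}, the functions $k_n$, $1/k_n$ and $I_nk_n$, divided by $(z+i)^4$, are bounded in $H^r$. Along a subsequence these quotients converge weakly. Write the limits as $k$, $h$ and $g$, divided by $(z+i)^4$. Then $k,h,g\in N^+$.

Weak convergence in $H^r$ implies pointwise convergence in $\C^+$, so $kh=1$. Hence $k$ and $h$ are outer. Weak convergence on $\R$ gives $\phi\bar k=g$. So $I=g/k$ is a unimodular function in $N^+$, that is, an inner function, and $\phi=Ik/\bar k=I\bar h/h$.

Finally, $\int|k|u$ and $\int|h|v$ are weakly lower semicontinuous in $k$ and $h$. Therefore $[k,\tau]\le C$ for every test in our list. It follows that $\|1/h\|_{L^q(J)}\|h\|_{L^p(J)}\le C|J|$ for all intervals $J$, so $h\in\M_p$.
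\end{proof}

\section{Reconstruction and Landau's inequality}

Outside Hilbert space, an operator that is bounded below need not have a left inverse, since its range may be uncomplemented. The Proposition and Theorem~\ref{toep} show that this does not happen for $R_\Lambda$.

\begin{corollary}
If a separated sequence $\Lambda$ is sampling for $\PW^p$, there is a bounded linear operator $L:\ell^p_\Lambda\to\PW^p$ with $L(f|_\Lambda)=f$ for all $f\in\PW^p$.
\end{corollary}

Ortega-Cerd\`a and Seip observed that Landau's inequality \cite{La67} for $p=2$ is a statement about BMO. Theorem~\ref{main} lets their idea work for every $p$.

\begin{corollary}
If a separated real sequence $\Lambda$ is sampling for $\PW^p$, there is a constant $C$ such that
$$\#(\Lambda\cap(a,b])\ge b-a-C\log(2+b-a),\qquad a<b.$$
\end{corollary}

\begin{proof}
Let $F$ and $h$ be as in Theorem~\ref{main}(i). Since $|h|^p$ is locally integrable, $F$ has no real zeros. With continuous arguments on $\R$, put
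$$g=\arg h=\pi x+\arg G-\arg F.$$
Up to a constant, $g$ is conjugate to $\log|h|$, so $g\in\mathrm{BMO}$. The function $-\arg F$ is nondecreasing. The function $-(\arg G)'=\sum(1+(x-\lambda)^2)^{-1}$ is bounded, and its integral over $[a,b]$ is $\pi\#(\Lambda\cap(a,b])+O(\log(2+b-a))$.

It therefore suffices to bound $g(b)-g(a)$ from above. Since $g'\ge-C$,
$$g(b)-g(a)\le\langle g\rangle_{[b,b+1]}-\langle g\rangle_{[a-1,a]}+C\lesssim\log(2+b-a).\qedhere$$
\end{proof}

\section{Sampling sequences close to the integers}

For a nondecreasing $\psi\in C^1(\R)$ with $\psi'(x)=o(1)$, let $\Lambda(\psi)=\{\lambda_k\}_{k\in\mathbb Z}$ be defined by $\lambda_k+\psi(\lambda_k)=k$. Suppose that $\psi=0$ on the negative axis. Put $t_0=0$, $\psi(t_n)=n$ and $d_n=t_n-t_{n-1}$. Theorem 2(i) of \cite{OS02} states that $\Lambda(\psi)$ is sampling for $\PW^2$ if
\begin{equation}\label{reg}
\psi'(x)\gtrsim\frac1x\ \text{ for large }x,\qquad d_n\simeq d_{n+1},\qquad\sup_{x>0}\sum_{x/2<t_n<2x}\frac{d_n^2}{(x-t_n)^2+d_n^2}<\infty,
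\end{equation}
and $\psi'$ is eventually nonincreasing. The corrected version of that paper leaves open whether an assumption of the last kind is needed. We shall see that it is.

Fix a nondecreasing $C^1$ function $\eta$ that equals $0$ for $x\le-1$ and $1$ for $x\ge1$. Given $a,b\ge0$, let $\psi$ be a nondecreasing $C^1$ function that vanishes for $x\le1$ and satisfies
$$
\psi(x)=b\log_4\frac x2+a\sum_{n\ge1}\eta\Bigl(\frac{x-4^n}{2^n}\Bigr),\qquad x\ge8 .
$$
Thus on $[4^n/2,2\cdot4^n]$ the measure $d\psi$ has a mass $b$ that is spread out and a mass $a$ that is concentrated near $4^n$.

\begin{theorem}\label{example}
The sequence $\Lambda(\psi)$ is sampling for $\PW^p$ if and only if there is an integer $m$ such that
$$
-\frac1p<a-m<1-\frac1p\qquad\text{and}\qquad m\le a+b .
$$
\end{theorem}

For $a=b=1/2$ we have $t_n=2\cdot4^n$ for $n\ge1$, and \eqref{reg} holds. This sequence is sampling for every $p\ne2$, but not for $p=2$. So \eqref{reg} alone does not imply sampling in $\PW^2$. For $0<a<1$ and $b=0$, the sequence is sampling exactly when $p>1/(1-a)$.

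\begin{proof}
\emph{The size of $G$.} Put $\omega_n=4^n-2^ni$ and
$$
N(z)=\frac{(\log^+(|z|/2))^2}{2\log4},\qquad D(z)=\min\Bigl(1,\ \min_{n\ge1}4^{-n}|z-\omega_n|\Bigr).
$$
For $\ell>0$ put $r_j=2\cdot4^{(j-1/2)/\ell}$, and define
$$
P(z)=\prod_{n\ge1}(1-z/\omega_n),\qquad Q_\ell(z)=\prod_{j\ge1}(1-iz/r_j),\qquad Q_0=1 .
$$
These functions belong to $\HB$. Compare the logarithm of the modulus of each factor with $\log^+(|z|/4^n)$ or $\log^+(|z|/r_j)$. For $\Im z\ge0$ this gives
\begin{equation}\label{prod}
\log|P|=N+\log D+O(1),\qquad\log|Q_\ell|=\ell N+O(1).
\end{equation}
We claim that, for some real $c$,
\begin{equation}\label{size}
\log|e^{i\pi z}G(z)|=(a+b)N(z)+a\log D(z)+c\Re z+O(1),\qquad\Im z\ge0 .
\end{equation}

Let $u(z)=\int\log|1-(z+i)/t|\,d\psi(t)$. The logarithmic part of $\psi$ contributes $bN+O(1)$ to $u$. The $n$th step contributes
$$a\log|1-z/\omega_n|+O\bigl(2^n/|z-\omega_n|+2^{-n}\bigr),$$
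and these errors have a bounded sum. The choice of $\psi$ on $[1,8]$ changes $u$ by $O(1)$. Hence $u=(a+b)N+a\log D+O(1)$.

The counting measure of $\Lambda(\psi)$ is $dt+d\psi+d\sigma$, where $\sigma(t)=1/2-\{t+\psi(t)\}$ and $\{\cdot\}$ is the fractional part. If $\Sigma$ is a periodic primitive of $1/2-\{t\}$, then $\sigma=(\Sigma(t+\psi(t)))'-\sigma\psi'$. Also, $\int d\psi(t)/(1+|x-t|)$ is bounded in $x$. An integration by parts now shows that the improper integral
$$\Phi(z)=\int\frac{\sigma(t)\,dt}{t-z-i}$$
is bounded for $\Im z\ge0$. Moreover,
$$
\partial_y\bigl(\log|e^{i\pi z}G|-u\bigr)=\int\Im\frac1{t-z-i}\,d\sigma(t)=\Im\Phi'(z)=-\partial_y\Re\Phi .
$$
So the harmonic function $\log|e^{i\pi z}G|-u+\Re\Phi$ does not depend on $y$, and is therefore affine in $x$. This proves \eqref{size}.

\emph{Sufficiency.} Given $m$, note that $m\ge0$, and take $F=e^{cz}P^mQ_{a+b-m}\in\HB$. By \eqref{prod} and \eqref{size}, the function $h=e^{i\pi z}G/F$ satisfies $|h|\simeq D^{a-m}$ for $\Im z\ge0$. Thus $h$ and $1/h$ are $O(1+|z|)$, and $h$ is outer.

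On $[4^n/2,2\cdot4^n]$ we have $D(x)\simeq4^{-n}(2^n+|x-4^n|)$, while $D(x)\simeq1$ for $x\le2$. It follows that $\langle D^{-t}\rangle_J\lesssim\inf_JD^{-t}$ for all intervals $J$ when $0\le t<1$. Hence both $D^{-t}$ and $D^{t(p-1)}$ are $A_p$ weights. As $-1<p(a-m)<p-1$, we get $|h|^p\in A_p$, and Theorem~\ref{main} applies.

\emph{Necessity.} Let $F$ and $h$ be as in Theorem~\ref{main}(i), and put $F_0=e^{-cz}F$. The zeros of $F_0$ lie in the open lower half-plane. By \eqref{size},
\begin{equation}\label{F0}
\log|F_0|=(a+b)N+a\log D-\log|h|+O(1),\qquad\Im z\ge0 .
\end{equation}
We have $|1/h(z)|\lesssim|z+i|(\Im z)^{-1/q}$ and $|F_0^*|\le|F_0|$ in $\C^+$. So the mean of $\log^+|F_0|$ over $|z|=R$ is at most $(a+b)N(R)+O(\log R)$. Therefore $F_0$ has order zero, and it is a constant times $\prod(1-z/w)$ over its zeros $w$. Let $\nu(R)$ be the number of zeros with $|w|<R$. Jensen's formula gives
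\begin{equation}\label{jensen}
\int_0^R\frac{\nu(t)}t\,dt\le(a+b)N(R)+O(\log R),\qquad\text{whence}\quad\nu(R)=O(\log R).
\end{equation}

Let $\mathcal Z_n$ be the zeros with $4^n/2\le|w|<2\cdot4^n$, counted with multiplicity. Fix $K$, and suppose that $\#\mathcal Z_n\le K$. Consider the segment $z=4^n+iy$, $2^n\le y\le3^n$. Along it, $N$ varies by $O(n(3/4)^n)$. By \eqref{jensen}, so does the contribution to $\log|F_0|$ of the zeros outside $\mathcal Z_n$. On the segment we also have $D\simeq4^{-n}y$ and $|z-w|\simeq\max(y,|w-4^n|)$. Hence \eqref{F0} gives
$$
|h(4^n+iy)|\simeq c_n\,y^a\prod_{w\in\mathcal Z_n}\max(y,|w-4^n|)^{-1}
$$
for some $c_n>0$, with implied constants independent of $n$.

The numbers $|w-4^n|$ cut $[2^n,3^n]$ into at most $K+1$ intervals. One of them, $[y,Y]$, has $Y/y\ge(3/2)^{n/(K+1)}$. On that interval
$$\frac{|h(4^n+iY)|}{|h(4^n+iy)|}\simeq(Y/y)^{a-m}$$
for an integer $m$ with $0\le m\le\#\mathcal Z_n$. If $n$ is large enough, depending on $K$, then \eqref{growth} forces $-1/p<a-m<1/q$.

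By \eqref{jensen}, there is a $K$ such that $\#\mathcal Z_n\le K$ for infinitely many $n$. So an integer $m\le K$ with $-1/p<a-m<1/q$ exists, and it is clearly unique. For every large $n$ we now have $\#\mathcal Z_n\ge m$: this was just shown when $\#\mathcal Z_n\le K$, and it is trivial otherwise. Therefore $\nu(R)\ge m\log_4R-O(1)$. Inserting this in \eqref{jensen} gives $m\le a+b$.
\end{proof}

\end{document}
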